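# Needle-Shaped Nearly Localized States in Two-Dimensional Weakly Disordered Conductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the probability that a two-dimensional disordered sample with conductance $g\gg1$ holds an electron for a long time $t$. The nonlinear $\sigma$-model and the known optimal fluctuations give an exponent proportional to $g$. We prove that in the Gaussian Anderson model this probability and the averaged survival probability are at least $\exp(-Cg^{2/3}\ln^{4/3}t)$, for $\ln t$ between $\ln g$ and a power of $g$. In this range they exceed both the power law of Muzykantskii and Khmelnitskii and the log-normal tail. For sufficiently long times in the same range we prove an upper bound with the same exponent, up to a factor $\ln^{5/3}g$. The trap is a straight, weakly corrugated waveguide, much shorter than the mean free path.

PACS numbers: 72.15.Rn, 73.20.Fz, 71.23.An

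We consider the escape of a non-interacting electron from a square sample $\Omega\subset\mathbb Z^2$ of $L\times L$ sites $r=(x,y)$. The Hamiltonian is $H=H_0+V$, where $H_0$ has the dispersion $\varepsilon(p)=-2\cos p_x-2\cos p_y$. The potentials $V_r$, $r\in\Omega$, are independent centered Gaussian variables of variance $1/g$, so the Drude conductance is of order $g$. Energies lie in a fixed closed interval $I\subset(-4,0)$ of positive length.

Let $\partial\Omega$ be the outermost layer of the sample. We call a normalized function $\psi$, supported in $\Omega\setminus\partial\Omega$, a *$t$-trap* if
$$\|(H-E)\psi\|\le 1/t\quad\text{for some }E\in I .$$
Such a state stays in the sample for a time of order $t$ at least, whatever the leads. Let $\mathcal P(t)$ be the probability that a $t$-trap exists.

To describe relaxation we attach wide-band leads, $H_{\rm eff}=1_\Omega H1_\Omega-i1_{\partial\Omega}$, and excite the sample by a pulse with spectrum $\xi(E)$. The averaged survival probability is
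$$S(t)=L^{-2}\,\mathbb E\|A(t)\|_{\rm HS}^2,\qquad A(t)=\frac i{2\pi}\int\frac{\xi(E)e^{-iEt}}{E-H_{\rm eff}}\,dE ,$$
where HS denotes the Hilbert–Schmidt norm. We take $\xi$ supported in $I$, equal to 1 on a subinterval, and with $|\xi^{(k)}|\le C^{k+1}k!^2$.

Muzykantskii and Khmelnitskii (MK) [1] attributed the long-time tail of the conductance $G(t)$ to the probability of finding a long-lived state. In two dimensions their saddle point gives $(t\Delta)^{-cg}$, where $\Delta$ is the level spacing. Mirlin [2] found that this crosses over to the log-normal law $\exp[-cg\ln^2t/\ln(L/l)]$ of Altshuler, Kravtsov and Lerner (AKL) [3], where $l$ is the mean free path. The ballistic $\sigma$-model [4] and circular Bragg mirrors [5] also lead to exponents proportional to $g$.

The closest work is that of Apalkov, Raikh and Shapiro [6]. Following Karpov [7], they considered ring-shaped waveguides and obtained an exponent of order $g\ln t$. They noted that the residual disorder must also be prevented from scattering the trapped wave, and treated this as a correction. Lattice-specific traps near the band center [8] lie outside our energy interval. None of these works proves that its fluctuation is the best one.

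The problem has three groups of scales:

1. The mean free path and the mean free time, both of order $g$.
2. The diffusion time $t_D\sim L^2/g$ and the Heisenberg time $1/\Delta\sim L^2$.
3. The width $w\sim(g/\ln t)^{1/3}$ and the length $n\sim w^2\ln t$ of the trap.

The last pair has a simple heuristic origin. A waveguide of width $w$ has depth $w^{-2}$. A Bragg corrugation of the same strength reduces the wave by a factor $t$ over the length $n$. The Gaussian action of this potential is $g\,nw\cdot w^{-4}=(g/w)\ln t$, which decreases with $w$ [9]. The residual disorder scatters the wave into about $n$ channels, and closing each of them costs $\ln t$. The sum $(g/w)\ln t+w^2\ln^2t$ is smallest at the stated $w$.

**Theorem.** *There are constants $c,C>0$, depending only on $I$ and $\xi$, such that the following holds for large $g$ and $L\ge g$. If $\ln g\le\ln t\le g^c$, then*
$$\mathcal P(t),\ S(t)\ \ge\ \exp\big[-Cg^{2/3}\ln^{4/3}t\big].\tag{1}$$
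*If in addition $\ln t\ge C(L/g)^2\ln^6g$, then*
$$\mathcal P(t),\ S(t)\ \le\ \exp\Big[-c\,\frac{g^{2/3}\ln^{4/3}t}{\ln^{5/3}g}\Big].\tag{2}$$

For $t\Delta\ge2$ the exponent in Eq. (1) is smaller than those of Refs. [1–6] by a power of $g$. Equation (2) covers diffusive samples with $L/l$ up to a power of $g$. It shows that, in its range, no fluctuation of any shape improves the powers $2/3$ and $4/3$.

The proof has six steps:

1. Construct a waveguide that traps a wave in a clean sample.
2. Solve the free equation with an arbitrary source, absorbing the radiation by $O(n)$ sinks in the waveguide.
3. Produce these sinks by tuning $O(n)$ components of the disorder. This gives Eq. (1) for $\mathcal P$.
4. Show that a trap of small extent requires an improbably strong potential.
5. Show that a trap of large extent requires improbably many coincidences. This gives Eq. (2) for $\mathcal P$.
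6. Pass from $\mathcal P$ to $S$.

We write $h=H_0-E$, $v=\nabla\varepsilon$ and $\lambda=\ln g$. The parameter $\Lambda$ is of order $\ln t$, and $A\preceq B$ means $A\le C\Lambda^CB$. The exponent $c$ in the theorem is chosen so small that such factors are beaten by each power of $g$ that occurs. Level curves of $h(p)$ near $h=0$ have nonvanishing curvature, and $h^2+|v|^2\ge c$ everywhere. For a real weight $\Phi$ we put $P_\Phi=e^\Phi he^{-\Phi}$.

Given a Fourier multiplier $M(p)\ge\eta>0$, define [10]
$$\|u\|_\pm=\|M^{\pm1/2}u\|,\qquad N(V)=\|M^{-1/2}VM^{-1/2}\|.$$
The operator in $N(V1_{\Omega'})$ is a Gaussian matrix series of dimension $|\Omega'|$. Its matrix variance is at most $\sigma^2=(g\eta)^{-1}\int M^{-1}$, where $\int$ denotes the average over the Brillouin zone. The standard bound for such series [11] gives
$$\begin{gathered}{\rm Prob}\{N(V1_{\Omega'})>s\}\le2|\Omega'|e^{-s^2/2\sigma^2},\\ \mathbb E\,N(V1_{\Omega'})\le\sigma\sqrt{2\ln(2|\Omega'|)}.\end{gathered}\tag{3}$$
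For any potential $X$, with $\|X\|^2=\sum X_r^2$, Schur's test gives
$$\|M^{-1/2}XM^{-1/2}\|_{\rm HS}^2\le\|X\|^2\max_r\sum_{r'\in{\rm supp}X}|M^{-1}(r-r')|^2\le\|X\|^2\!\int\! M^{-2}.\tag{4}$$

In the **first step** we take an integer $\Lambda\approx C\ln t$ with $C$ large, and a large fixed integer $K$. Put
$$w=\mu^{-1}=\lceil(g/\Lambda)^{1/3}\rceil,\quad n=K\Lambda w^2,\quad a=\frac{6\Lambda}{n^2},\quad b=\frac{\mu^2}{16\Lambda},\quad\kappa=an=\frac{6\mu^2}K .$$
Let $R$ be the rectangle $|x|\le n$, $|y|\le4\Lambda w$. It fits inside the sample. We call its part $|y|\le w$ the *core*. The weight is
$$\Phi=\tfrac12ax^2-\tfrac12by^2+\langle\mu y\rangle ,$$
where $\langle s\rangle\ge|s|$ is smooth, even, and equal to $|s|$ for $|s|\ge1/2$. Then $\Phi\ge3\Lambda$ on both sides of the edge of $R$.

Fix a rational multiple $k$ of $\pi$ with $-2-2\cos k$ in the interior of $I$. Fix a phase $\vartheta$ such that $|\cos(kx+\vartheta)|\ge c$ for all integers $x$. Set $E=-2\cos k-2\cosh2\mu$. Define $\nu(q)$ by $-2\cos(k+q)-2\cosh\nu=E$, with $\nu(0)=2\mu$. For complex $|q|\le5\kappa$ it is analytic and equals $2\mu[1+O(1/K)]$. The packet [12]
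$$F(x,y)=\int_{-4\kappa}^{4\kappa}\frac{dq}{\sqrt{2\pi a}}\,e^{-q^2/2a+i(k+q)x+i\vartheta-\nu(q)y}$$
satisfies $hF=0$.

For $|x|\le n+1$, move the contour to ${\rm Im}\,q=ax$, keeping its ends fixed. Since $\kappa^2/a=6\Lambda$, the measure $e^{-(q-iax)^2/2a}dq/\sqrt{2\pi a}$ on the new contour has mass and total variation $1+o(1)$. Hence $|F|\le Ce^{-ax^2/2-\mu|y|}$ for $y\ge-w$. For $|y|\le w+1$ we also get
$$F=e^{ikx+i\vartheta-ax^2/2-2\mu y}\,[1+O(1/K)],\qquad|F(x,y\pm1)-F(x,y)|\le C\mu e^{-ax^2/2}.$$

Let $0\le\chi(y)\le1$ be a smooth function of $\mu y$, equal to 1 for $\mu y\ge-1/2$ and to 0 for $\mu y\le-3/4$. On $R$ and the adjacent sites put
$$\psi_0=\chi(y)\,{\rm Re}F(x,y)+\chi(-y)\,{\rm Re}F(x,-y),\qquad\varphi=e^\Phi\psi_0 .$$
Then $|\varphi|\le C$. In the core both terms have the sign of $\cos(kx+\vartheta)$, so there $|\varphi|\ge c$.

On $R$, the function $h\psi_0$ arises only from differences of $\chi$. It is supported in the core and is $O(\mu^2e^{-ax^2/2})$. The potential $U=-h\psi_0/\psi_0$, defined in the core, therefore satisfies
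$$(P_\Phi+U)\varphi=0\ \text{ on }R,\qquad|U|\le C\mu^2,\qquad\|U\|^2\le C\Lambda\mu .\tag{5}$$

The **second step** rests on a lattice Carleman identity [13]. Let $\partial u(x)=[u(x+1)-u(x-1)]/2$. For a quadratic weight $\phi$ with $\phi''=\alpha$, the conjugated one-dimensional hopping is
$$Tu=e^{-\alpha/2}\big[e^{-\phi'(x)}u(x+1)+e^{\phi'(x)}u(x-1)\big],$$
and $T^*$ corresponds to $-\phi$. Expanding the squares gives
$$\|Tu\|^2-\|T^*u\|^2=8\sinh\alpha\,\big(\|\partial u\|^2+\|u\sinh\phi'\|^2\big).$$
In two dimensions the contributions of the two axes add, because their operators commute.

Take $\Phi_+=\frac12ax^2-\frac12by^2+\mu y$ and $P=P_{\Phi_+}$. Let $u$ be supported in the doubled rectangle $2R$, where $\mu/2\le\mu-by\le3\mu/2$. Since $a\ll b\mu^2$ for large $K$,
$$\|P^*u\|^2-\|Pu\|^2\asymp b\,\big(\|\partial_yu\|^2+\mu^2\|u\|^2\big).$$
On the same functions, $P$ and $P^*$ equal $h\pm2(\mu-by)\partial_y+O(\mu^2)$. With $M=|h|+\mu|\sin p_y|+\mu^2$, these relations imply
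$$\|Mu\|\le C\sqrt\Lambda\,\|P^*u\|,\qquad\|Mu\|\le C\big(\|Pu\|+\mu^2\|u\|\big).\tag{6}$$
For the second inequality, bound $\mu\|\partial_yu\|$ through $\|(P-P^*)u\|$ and use $\sqrt b\ll\mu$. Using $(h,p_y)$ as coordinates near the two Fermi points with $p_y=0$, we also find
$$\int M^{-1}\preceq1,\qquad\int M^{-2}\preceq\mu^{-1}.$$

By duality, the first inequality in Eq. (6) provides a solution $z$ of $Pz=f$ on $2R$. It is linear in $f\in\ell^2(\mathbb Z^2)$ and obeys $\|z\|\preceq\|M^{-1}f\|$.

Multiply $z$ by a cutoff $\zeta=\zeta_1(x)\zeta_2(y)$, supported in $2R$ and equal to 1 on $R$ and the adjacent sites. We take $|\zeta_1'|\le2/n$, $|\zeta_2'|\le c'\mu\zeta_2$ and $|\zeta_2''|\le\mu^2$. Because $\Lambda\gg\lambda$, the function $\zeta_2$ can fall below $\mu^2$ before the edge of $2R$, where we truncate it. Then
$$\|P\zeta z\|\le\|f\|+Cc'\mu\|\partial_y(\zeta z)\|+C\mu^2\|z\| .$$
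For small $c'$, the second inequality in Eq. (6) gives $\|M\zeta z\|\preceq\|f\|$. Thus $G_+f=\zeta z$ satisfies $PG_+f=f$ on $R$, and $\|MG_+\|+\|G_+M\|\preceq1$.

Now choose a smooth function $\omega$ of $\mu y$ that vanishes for $\mu y\le-1/4$ and satisfies $\omega(y)+\omega(-y)=1$. Define
$$G=\chi e^{\Phi-\Phi_+}\,G_+\,\omega e^{\Phi_+-\Phi}+(\text{mirror image in }y).$$
The outer factors are smooth functions of $\mu y$, constant for $|\mu y|\ge1$. Their commutators with $h$ are $O(\mu)\partial_y+O(\mu^2)$, so they are bounded in the norms $\|M^{\pm1}u\|$. We obtain
$$P_\Phi Gf=f+Zf\quad\text{on }R,\tag{7}$$
where the sink
$$Z=1_Re^{\Phi-\Phi_+}[P,\chi]\,G_+\,\omega e^{\Phi_+-\Phi}+(\text{mirror image})$$
has its range supported in the core.

We have $\|MG\|,\|GM\|,\|Z\|\preceq1$ and $\|ZM\|\preceq\mu$. Interpolation gives
$$\|Gf\|_+\preceq\|f\|_-,\qquad\|Zf\|\preceq\mu^{1/2}\|f\|_- .\tag{8}$$
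Moreover, ${\rm rank}\,Z\le Cn$. Indeed, $[P,\chi]$ acts on a function that solves the homogeneous equation in the part $\mu y\le-1/4$ of the core. Row by row, such a solution is determined by two rows and the two side columns. All these operators are real.

In the **third step** we include the disorder. By Eqs. (4) and (5), multiplication by $U$ has Hilbert–Schmidt norm $\preceq1$ as a map from $\|\cdot\|_+$ to $\|\cdot\|_-$. Let $\Pi$ be the $\|\cdot\|_+$-orthogonal projection on its first $w$ right singular vectors. Then
$$\|U(1-\Pi)u\|_-\preceq\mu^{1/2}\|u\|_+,\qquad\|U\Pi u\|\le C\mu\|u\|_+ .\tag{9}$$

Let $\mathcal F$ be the space of real potentials on $R$ spanned by $U$, by all $(Zf-U\Pi u)/\varphi$, and by all $1_R\varphi Z^*f$. It is nonrandom, and $\dim\mathcal F\le Cn$. Split $V1_R=W+V_{\mathcal F}$ into independent orthogonal components, with $V_{\mathcal F}\in\mathcal F$. By construction,
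$$Z(W\varphi)=0 .$$

Put $u_1=-G(W\varphi)$. With probability at least $1/2$,
$$N(W)\preceq\mu^{1/2},\qquad\|u_1\|_+\preceq1,\qquad\max_R|u_1|\preceq\mu .\tag{10}$$
To check this, note that the covariance of $W$ is at most $1/g\preceq\mu^3$. The first bound follows from Eq. (3), since $\mathbb EN(W)\le\mathbb EN(V1_R)$ by Jensen's inequality. The second follows from $\mathbb E\|W\varphi\|_-^2\le Cg^{-1}|R|\int M^{-1}\preceq1$. For the third, $u_1(r)$ is Gaussian with variance at most $Cg^{-1}\|MG\|^2\int M^{-2}\preceq\mu^2$.

Fix $W$ satisfying Eq. (10). For an unknown $f$ define
$$u=u_1-Gf,\qquad X=\frac{Zf-U\Pi u}{\varphi}\in\mathcal F,\qquad\mathcal Tf=Wu+U(1-\Pi)u+Xu .$$
Equations (5) and (7) give
$$(P_\Phi+U+W+X)(\varphi+u)=\mathcal Tf-f\quad\text{on }R .$$
By Eqs. (8)–(10), the part of $X$ independent of $f$ has norm $\preceq\mu$, and the linear part has norm $\preceq\mu^{1/2}\|f\|_-$. Furthermore, by Eqs. (10) and (4),
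$$\|Xu_1\|_-\le\mu^{-1}\|X\|\max_R|u_1|\preceq\|X\|,\qquad\|XGf\|_-\preceq\mu^{-1/2}\|X\|\,\|f\|_- .$$
So $\mathcal T$ is a quadratic map. In the norm $\|\cdot\|_-$, its constant and linear parts are $\preceq\mu^{1/2}$ and its bilinear part is $\preceq1$. It is therefore a contraction of the ball $\|f\|_-\le\mu^{1/4}$. At the fixed point, $\|f\|_-\preceq\mu^{1/2}$, $\|X\|\preceq\mu$ and $\max_R|u|\preceq\mu^{1/2}$.

The function $\psi=1_Re^{-\Phi}(\varphi+u)$ has norm at least $c$. It solves the Schrödinger equation with the potential $U+W+X$, except at the edge of $R$, where the error is at most $g^Ce^{-3\Lambda}$. After normalization, $\psi$ is thus an $e^\Lambda$-trap whenever $\|V_{\mathcal F}-U-X\|\le e^{-2\Lambda}$. The point $U+X\in\mathcal F$ depends only on $W$. The conditional probability of this ball is at least
$$\exp\big[-Cg\|U\|^2-Cg\|X\|^2-C\Lambda\dim\mathcal F\big]\ge\exp\big[-Cg\Lambda\mu-C\Lambda n\big].$$
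Both terms are of order $g^{2/3}\Lambda^{4/3}$. This proves Eq. (1) for $\mathcal P$.

We turn to the upper bound, for which $n$, $U$, $W$, $M$, $\Phi$ and $\Pi$ are defined anew. Now $\Lambda=\ln t$, and the hypotheses imply $L\le g^2$. Choose integers $n_1$ and
$$n=8n_1+1\asymp g^{2/3}\Lambda^{1/3}\lambda^{-2/3}.$$
At the price of a factor $Ce^\Lambda$ in the probability, we fix $E$ on a grid and assume $\|(H-E)\psi\|\le2e^{-\Lambda}$.

We use $M=(h^2+\eta^2)^{1/2}$, with $\eta=1/n$ in the fourth step and $\eta=C_1\lambda^3/g$ in the fifth. In both cases, stationary phase on the level curves gives
$$|M^{-1}(r)|\le C\lambda(1+|r|)^{-1/2}.\tag{11}$$
A *slab* $T$ of width $|T|$ is the intersection of an $n\times n$ square, centered in $\Omega$, with a strip $s\le e\cdot r<s+|T|$, where $e$ is a unit vector. There are at most $g^C$ different such sets of sites.

Let $c_1,c_2$ be small constants, fixed below, and put $\delta=c_2\lambda^{-1/2}$. Call a potential $W$ *typical* if two conditions hold. First, $N(W1_T)\le c_1/2$ for all slabs, with $\eta=1/n$. Second, $N(W)\le\delta/2$, with $\eta=C_1\lambda^3/g$. For large $C_1$, Eq. (3) shows that typical potentials have probability at least $1/2$.

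By Gaussian isoperimetry [14], the distance of $V$ from such a set exceeds $d$ with probability at most $e^{-gd^2/2}$. So, outside an event bounded as in Eq. (2),
$$V=W+U,\qquad W\text{ typical},\qquad\|U\|^2\le c_0\Lambda^{3/2}n^{-1/2}\lambda^{-2},\tag{12}$$
where $c_0$ is a small constant.

Let $Q$ be the $n\times n$ square centered at a maximum of $|\psi|$, which we take as the origin. Call a site *bright* if $|\psi|\ge e^{-\Lambda/2}$ there. Suppose that fewer than $n_1$ columns and fewer than $n_1$ rows of $Q$ contain bright sites. Then on each side of the origin there are two adjacent lines of $Q$ without them. Cutting $\psi$ between these lines gives $\psi'$, supported in $Q$, with
$$\|\psi'\|\ge1/L,\qquad\|(H-E)\psi'\|\le Cne^{-\Lambda/2}.\tag{13}$$

The **fourth step** shows that Eqs. (12) and (13) are incompatible. We first cut $Q$ into $J\le\Lambda/4$ parallel slabs, each with $|T|\ge n^{0.9}$ and $N(V1_T)\le c_1$. Waves running along the slabs are the difficulty, and we handle them by averaging over the direction $e$.

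Put
$$B(T)=\sup_{\|f\|_+\le1}\sum_T|U||f|^2\ \ge\ N(U1_T).$$
Let $m_0$ be a power of 2 with $n^{0.1}\le m_0<2n^{0.1}$. Let $e$ run over $m_0$ equally spaced directions modulo $\pi$. Divide a fixed neighborhood of the Fermi curve into sectors $\theta/2<|e\cdot v|/|v|\le\theta$, where $\theta=1,\frac12,\dots,1/m_0$. The last sector also takes all smaller angles, and the first takes the rest of the zone. Let $B_\theta(T)$ be the supremum restricted to $f$ with Fourier support in sector $\theta$. By the Cauchy–Schwarz inequality, $B\le\sum_\theta B_\theta$.

For such $f$, with $\|f\|_+\le1$, we have
$$\|f\|_6^2\le C\lambda,\qquad\|1_Tf\|^2\le C\lambda|T|/\theta,\qquad\|ff'\|^2\le C\lambda^2/\theta .\tag{14}$$
In the last bound, $\|f'\|_+\le1$ and $f'$ belongs to sector $\theta$ of a direction $e'$ at an angle at least $C\theta$ from $e$.

On one level curve, the first bound is the Stein–Tomas inequality [15]. The second is Plancherel's identity on lines normal to $e$, with Jacobian $1/|e\cdot v|$. Summing over level curves costs $\int dh/M\le C\lambda$. In the last sector the second bound follows instead from $\|f\|^2\le n$. The part of $f$ away from the Fermi curve has bounded $\ell^2$ norm and obeys both bounds.

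For the third bound, Cauchy–Schwarz gives $\|ff'\|^2\le C\sup_q\int dp/[M(p)M(q-p)]$, with $p$ and $q-p$ in the two sectors. There the map $p\mapsto(h(p),h(q-p))$ has Jacobian at least $c\theta$. Its multiplicity is bounded by Bézout's theorem.

Let $\Sigma_\theta(e)$ be the supremum of $\sum_TB_\theta(T)^2|T|^{-1/2}$ over families of disjoint slabs normal to $e$, with widths at least $n^{0.9}$ and total width at most $2n$. With a maximizing family and maximizing functions $f_T$ (or arbitrarily close ones), set
$$\Theta_e=\sum_TB_\theta(T)\,|T|^{-1/2}\,1_T|f_T|^2,\qquad\text{so that}\quad(|U|,\Theta_e)=\Sigma_\theta(e).$$
Since $\|1_Tf\|_4^4\le\|1_Tf\|\,\|f\|_6^3$, Eq. (14) gives $\|\Theta_e\|^2\le C\lambda^2\theta^{-1/2}\Sigma_\theta(e)$. Also $\sum_T|T|^{-1/2}\le2n^{-0.35}$. Hence, for all but $C\theta m_0$ directions $e'$,
$$(\Theta_e,\Theta_{e'})\le C\lambda^2\theta^{-1}n^{-0.35}\,[\Sigma_\theta(e)\Sigma_\theta(e')]^{1/2}.$$
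As $\theta^{-1}n^{-0.35}\le\theta^{1/2}$, these estimates add up to
$$\Big\|\sum_e\Theta_e\Big\|^2\le C\lambda^2m_0\theta^{1/2}\sum_e\Sigma_\theta(e).$$
Pairing $\sum_e\Theta_e$ with $|U|$ shows that the average of $\Sigma_\theta(e)$ over $e$ is at most $C\lambda^2\theta^{1/2}\|U\|^2$. Summing over $\theta$ by Minkowski's inequality, we find one direction for which every family satisfies
$$\sum_TB(T)^2|T|^{-1/2}\le C\lambda^2\|U\|^2 .\tag{15}$$

In this direction a slab of width $n^{0.9}$ has $B^2\preceq n^{-0.05}$. Merge consecutive slabs of this width until $B$ first reaches $c_1/4$, and then start again. By subadditivity each resulting slab has $B\le c_1/2$, so $N(V1_T)\le c_1$. Hölder's inequality and Eq. (15), applied to all slabs but the last, give
$$(J-1)^{3/2}\le\Big(\sum|T|^{-1/2}\Big)\Big(\sum|T|\Big)^{1/2}\le C\lambda^2\|U\|^2n^{1/2}.$$
For small $c_0$ this yields $J\le\Lambda/4$.

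Next we show that such a partition allows an attenuation of at most $n^C2^J$. Put $\tau=C_0n$ with $C_0$ large, $s=n^{-3/4}$, and
$$Y(p)=e^{-nh^2}\sum_\pm\frac{e^{\pm i\tau h}}{1+e^{\mp\tau s\,e\cdot v}},\qquad\Gamma(p)=\frac{1-Y}h .$$
Both functions are analytic for $|{\rm Im}\,p|\le Cs$, because $\tau s^2\ll1$ and $Y=1$ at $h=0$. For real $p$ we have $|\Gamma|\le C/M$.

Under the shift $p\to p+ise$, the denominators in $Y$ compensate any growth of the numerators. Thus $|Y|\le C$ and $|\Gamma|\le Cn$ there, and the kernel obeys $|\Gamma(r)|\le Cne^{-s\,e\cdot r}$.

Under the deformations $p\to p\pm isv(p)$, the respective terms of $Y$ are bounded by $Ce^{-nh^2-\tau s|v|^2}\le Ce^{-c\tau s}$. For $|r|\le2n$ the factor $e^{ip\cdot r}$ grows by at most $e^{Csn}$. Hence $|Y(r)|\le e^{-n^{1/4}}$ in that range.

Number the slabs by increasing $e\cdot r$. Let $a_i$ be the least $\|\cdot\|_+$ norm of a function equal to $\psi'$ on $T_i$. Then $\|V1_{T_j}\psi'\|_-\le c_1a_j$. In the identity
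$$\psi'=-\Gamma V\psi'+\Gamma(H-E)\psi'+Y\psi',$$
the slabs with $j\le i-2$ reach $T_i$ only through the factor $e^{-sn^{0.9}}$. Therefore
$$a_i\le Cc_1\sum_{j\ge i-1}a_j+n^C\Big(\|(H-E)\psi'\|+e^{-n^{0.15}}\|\psi'\|\Big).$$
Multiply by $2^i$ and maximize over $i$. If $4Cc_1\le1/2$, the sum is absorbed on the left. Since $\|\psi'\|\le\sqrt n\sum a_i$ and $J\ll n^{0.15}$, we obtain
$$\|\psi'\|\le n^C2^J\|(H-E)\psi'\| .$$
With $J\le\Lambda/4$, this contradicts Eq. (13).

Thus, under Eq. (12), the square $Q$ contains a set $\mathcal B$ of $n_1$ bright sites, all in different columns or all in different rows. In the **fifth step** we show that many independent sources on $\mathcal B$ radiate out of the sample.

Take $\eta=C_1\lambda^3/g$, $\beta=c_3\eta^2$ and $\Phi=\beta|r|^2/2$. The hypothesis of Eq. (2) ensures $\Phi\le\Lambda/40$ on $\Omega$ and the adjacent sites. On $Q$ we have $\Phi\ll1$. For $u$ supported in $\Omega$,
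$$P_\Phi=h+\beta D+O(\beta^2L^2),\qquad D=\tfrac12\big[|r|^2,h\big].$$
In momentum space $D=-v\cdot\nabla-\frac12{\rm div}\,v$. It is antisymmetric, and $[h,D]=|v|^2$. Hence
$$\|(h+\beta D)z\|^2\ge\big(z,(h^2+\beta|v|^2)z\big)\ge c\,c_3\|Mz\|^2 .$$
Apply this to $z=M^{-1/2}u$. Since $|[D,M^{-1/2}]|\le CM^{-3/2}$, the commutator contributes at most $Cc_3\|u\|_+$. The remainder $O(\beta^2L^2)$ contributes at most $C\eta\Lambda\|u\|_+$. For small $c_3$ we get
$$\|u\|_+\le C\|P_\Phi u\|_- .\tag{16}$$

The part of $U$ on the sites where $|U|\le\delta\eta/4$ has $N\le\delta/4$. The rest occupies at most $(4\|U\|/\delta\eta)^2$ sites. By Eqs. (4) and (11), its squared Hilbert–Schmidt norm is at most $C\lambda^2\|U\|^3/\delta\eta\preceq g^{1/2}$. Consequently
$$\|Vu\|_-\le\delta\|u\|_+\tag{17}$$
on a subspace of codimension $\preceq g^{1/2}$.

Let $\Pi$ be the orthogonal projection on the complement of $(H-E)\ell^2(\Omega)$ in $\ell^2(\mathbb Z^2)$. We claim that its restriction to $\ell^2(\mathcal B)$ has at least $m=\lfloor c_4n/\lambda\rfloor$ singular values above $e^{-\Lambda/10}$, if $c_4$ is small.

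Suppose it does not. Write $f-\Pi f=(H-E)u$, with $u\in\ell^2(\Omega)$ linear in $f$. Then there is a subspace of $\ell^2(\mathcal B)$, of codimension at most $2m$, on which $\|\Pi f\|\le e^{-\Lambda/10}\|f\|$ and $e^\Phi u$ satisfies Eq. (17). There Eq. (16) gives
$$\|e^\Phi u\|_+\le C\|e^\Phi f\|_-+o(1)\|f\| .$$

We test $f$ against the free waves $u_\rho(r)=\oint e^{ip\cdot r}\rho(p)\,dp$, where the integral runs over the Fermi curve and $\oint|\rho|^2=1$. The Fourier transform of $e^{-\Phi}u_\rho$ is $\rho$ smeared by a Gaussian of width $\sqrt\beta$. Cauchy–Schwarz therefore gives $\|e^{-\Phi}u_\rho\|_+^2\le C\eta/\sqrt\beta\le C$. Since $hu_\rho=0$,
$$(u_\rho,f)=(u_\rho,\Pi f)+(e^{-\Phi}u_\rho,Ve^\Phi u).$$
Taking the supremum over $\rho$, we find on our subspace
$$(f,\mathcal Jf)\le C\delta^2\|e^\Phi f\|_-^2+o(1)\|f\|^2,\qquad\mathcal J(r)=\oint e^{ip\cdot r}dp .\tag{18}$$

Now take traces over this subspace. By Eq. (11), the right side of Eq. (18) has trace at most $[Cc_2^2+o(1)]n_1$. For the left side, $|\mathcal J(r)|^2\le C/(1+|r|)$, and the sites of $\mathcal B$ lie on different parallel lines. So $\|\mathcal J\|^2_{\rm HS}\le Cn_1\lambda$ on $\ell^2(\mathcal B)$, and the trace is at least $\mathcal J(0)n_1-C\sqrt{mn_1\lambda}$. For small $c_2$ and $c_4$ these bounds conflict, which proves the claim.

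Arrange the first $m$ right singular vectors as the orthonormal rows of an $m\times n_1$ matrix. Choose its $m\times m$ submatrix with the largest absolute determinant. By Cramer's rule, the inverse of this submatrix has norm at most $\sqrt{mn_1}$. Its columns give a set $\mathcal B'$ of $m$ bright sites with
$$\|\Pi f\|\ge e^{-\Lambda/8}\|f\|\qquad\text{for all }f\in\ell^2(\mathcal B').\tag{19}$$

Fix any set $\mathcal B'$ of $m$ sites. Consider the event that Eq. (19) holds and that some trap at energy $E$ is bright on $\mathcal B'$. Let $V$ and $\tilde V$ belong to this event and agree outside $\mathcal B'$. Let $\tilde\psi$ be the trap of $\tilde V$. Then
$$(V-\tilde V)\tilde\psi=(H-E)\tilde\psi-(\tilde H-E)\tilde\psi .$$
The projection $\Pi$ belonging to $V$ annihilates the first term on the right. Equation (19) and brightness then give $\|V-\tilde V\|\le2e^{-3\Lambda/8}$.

So, given the other sites, the $m$ potentials on $\mathcal B'$ are confined to a set of this diameter. Summing over the choices of $\mathcal B'$, the probability is at most
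$$L^{2m}\big(C\sqrt g\,e^{-3\Lambda/8}\big)^m\le e^{-m\Lambda/4}.$$
Since $m\Lambda\asymp g^{2/3}\Lambda^{4/3}\lambda^{-5/3}$, Eq. (2) for $\mathcal P$ follows.

For the **sixth step**, note that $H_{\rm eff}$ has no real eigenvalues. An eigenfunction would vanish on $\partial\Omega$, and hence everywhere. We can therefore write
$$A(t)=\int_0^\infty\check\xi(t-s)e^{-isH_{\rm eff}}ds,\qquad\check\xi(t)=\int\xi(E)e^{-iEt}\frac{dE}{2\pi}.$$
In particular, $\|A(t)\|\le C$.

A $t^2$-trap obeys $\|e^{-isH_{\rm eff}}\psi-e^{-isE}\psi\|\le s/t^2$. If $\xi(E)=1$, this gives $\|A(t)\psi\|\ge1/2$. The sample contains at least $cL^2/g^2$ disjoint translates of $R$, and their traps are orthogonal. Applying the first three steps to each of them, on the interval where $\xi=1$, gives Eq. (1) for $S$.

Conversely, suppose $\|(E-H_{\rm eff})^{-1}\|>t^{1/2}$ for some $E\in I$. Then a normalized $\psi$ has $\|(H_{\rm eff}-E)\psi\|<t^{-1/2}$. The imaginary part of $(\psi,H_{\rm eff}\psi)$ gives $\|1_{\partial\Omega}\psi\|\le t^{-1/4}$. Removing these boundary values leaves a $t^{1/5}$-trap.

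If there is no such $E$, integrating by parts $k$ times gives $\|A(t)\|\le Ct^{1/2}(Ck^2t^{-1/2})^k$. With $k\approx ct^{1/4}$ we obtain
$$S(t)\le C\,\mathcal P(t^{1/5})+e^{-ct^{1/4}} .$$
The last term is negligible in the range of Eq. (2). This completes the proof.

Equation (1) also restricts the diffusive regime. For $\ln L\ll g^c$, the decay $\exp(-ct/t_D)$ must end by $t\sim t_D\,g^{2/3}\ln^{4/3}L$. This is well before the Heisenberg time $gt_D$, where MK placed the crossover. The theorem does not question the MK and AKL asymptotes as properties of the diffusive $\sigma$-model. Our trap has length $n\ll l$, a scale which that model does not describe.

Several questions remain open. We have not removed the factor $\ln^{5/3}g$ between the two bounds. For $\ln t<C(L/g)^2\ln^6g$, which includes the MK window, only the lower bound is proved. Nothing is claimed for $\ln t>g^c$. The theorem concerns lifetimes and survival, and we have not derived the relation of these quantities to the Kubo conductance $G(t)$ used in Refs. [1,2].

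We expect the same law for white noise in the continuum, since the heuristic estimate uses only the curvature of the Fermi line. The proof above, however, is for the lattice. In three dimensions the needle has cross section $w^2$, so its Gaussian action no longer decreases with $w$, and this mechanism should not change the power of the disorder strength.

---

[1] B. A. Muzykantskii and D. E. Khmelnitskii, Phys. Rev. B **51**, 5480 (1995); cond-mat/9410003.

[2] A. D. Mirlin, cond-mat/9508093; Phys. Rep. **326**, 259 (2000). The survival probability is a standard alternative formulation of the relaxation problem; see also cond-mat/0006421, Sec. 4.6.

[3] B. L. Altshuler, V. E. Kravtsov and I. V. Lerner, in *Mesoscopic Phenomena in Solids* (North-Holland, Amsterdam, 1991).

[4] B. A. Muzykantskii and D. E. Khmelnitskii, cond-mat/9601045. Bragg reflection was proposed there as the trapping mechanism.

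[5] I. E. Smolyarenko and B. L. Altshuler, Phys. Rev. B **55**, 10451 (1997).

[6] V. M. Apalkov, M. E. Raikh and B. Shapiro, cond-mat/0110424.

[7] V. G. Karpov, Phys. Rev. B **48**, 4325 (1993).

[8] V. M. Apalkov, M. E. Raikh and B. Shapiro, cond-mat/0307026.

[9] This is the scaling of Knapp's example in Fourier analysis. It was used to construct small deterministic potentials with embedded eigenvalues by A. D. Ionescu and D. Jerison, Geom. Funct. Anal. **13**, 1029 (2003), and by R. L. Frank and B. Simon, J. Spectr. Theory **7**, 633 (2017). See also J.-C. Cuenin, arXiv:1709.06989.

[10] Norms of this type go back to Bourgain. They were combined with exponential weights and averaging over directions by B. Haberman and D. Tataru, Duke Math. J. **162**, 497 (2013).

[11] J. A. Tropp, Found. Comput. Math. **12**, 389 (2012). For Hermitian $d\times d$ matrices $A_i$ and independent standard Gaussians $\gamma_i$, ${\rm Prob}\{\|\sum\gamma_iA_i\|>s\}\le2de^{-s^2/2\sigma^2}$ and $\mathbb E\|\sum\gamma_iA_i\|\le\sigma\sqrt{2\ln 2d}$, where $\sigma^2=\|\sum A_i^2\|$. Such bounds were applied to the weakly disordered Anderson model by A. Black, R. Drogin and F. Hernández, arXiv:2502.02566.

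[12] Gaussian envelopes are used to suppress radiation from photonic cavities: Y. Akahane, T. Asano, B.-S. Song and S. Noda, Nature **425**, 944 (2003).

[13] Commutator identities of this kind appear in A. Fernández-Bertolin and L. Vega, J. Funct. Anal. **272**, 4853 (2017).

[14] C. Borell, Invent. Math. **30**, 207 (1975); V. N. Sudakov and B. S. Tsirelson, J. Sov. Math. **9**, 9 (1978).

[15] For a smooth compact plane curve of nonvanishing curvature, $\|\oint e^{ip\cdot r}\rho\,dp\|_{L^6(\mathbb R^2)}\le C\|\rho\|_{L^2}$; see E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993). For functions with bounded Fourier support, lattice sums are bounded by the corresponding integrals. For a slab we first multiply by a band-limited majorant of its indicator.
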